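\documentclass{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\def\zz{{\mathbb Z}}\def\qq{{\mathbb Q}}\def\pp{{\mathbb P}}
\def\hh{{\mathbb H}}\def\dd{{\mathbb D}}
\def\Osh{{\mathcal O}}\def\F{{\mathcal F}}
\def\cH{{\mathcal H}}\def\cI{{\mathcal I}}\def\cS{{\mathcal S}}
\def\gr{\operatorname{gr}}\def\Sing{\operatorname{Sing}}
\def\Sym{\operatorname{Sym}}\def\mld{\operatorname{mld}}
\def\Conv{\operatorname{Conv}}\def\IC{\operatorname{IC}}

\begin{document}
\title[Singular Calabi-Yau hypersurfaces and the mirror test]{Singular Calabi-Yau hypersurfaces\\ and the topological mirror test}
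\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Calabi-Yau complete intersection of ample, base point free divisors in a projective manifold, with canonical singularities and of dimension at least three, has the stringy $E$-function of its smoothing only if it is already smooth. As a consequence we determine which good pairs of polytopes satisfy the topological mirror test when one of the two ambient toric varieties is smooth. Finally, we show that deciding the test is coNP-complete even in projective space, and that recognizing the Newton polytopes of Calabi-Yau hypersurfaces is NP-complete.
\end{abstract}

\maketitle

\section*{Introduction}

The first check for two Calabi-Yau $n$-folds $X,X^*$ to be mirror to each other is the topological mirror test $h^{a,b}_{st}(X)=h^{n-a,b}_{st}(X^*)$. In terms of stringy $E$-functions it reads
\begin{equation}\label{test}
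E_{st}(X;u,v)=(-u)^nE_{st}(X^*;u^{-1},v),
\end{equation}
a form which makes sense even when these functions are not polynomials. It holds for Batyrev's hypersurfaces in toric Fano varieties \cite{Ba,BB} and for the Berglund-H\"ubsch-Krawitz construction \cite{BH,Kr,CR}.

Artebani, Comparin and Guilbot \cite{ACG} included both constructions in a duality between \emph{good pairs} of polytopes $\Delta_1\subseteq\Delta_2$. Here $\Delta_2$ gives the ambient toric variety and $\Delta_1$ is the Newton polytope of the hypersurface. They asked whether dual families satisfy the test. They found a non-quasismooth family of threefolds which does not, and suggested that quasismoothness could be sufficient. Further positive results are due to Batyrev and Schaller \cite{BS} for weighted hypersurfaces, and to Harder and Lee \cite{HL} and Wang \cite{Wa} for toric Landau-Ginzburg models. On the negative side, Batyrev \cite{Ba17} found toric Calabi-Yau hypersurfaces whose stringy Euler number is not an integer.

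The purpose of this work is to prove a converse, namely that singularities force the test to fail. This is not formal. The stringy $E$-function of a singular variety is an alternating sum with contributions of both signs, and for K3 surfaces with rational double points these cancel exactly. We show that for ample complete intersections this never happens in higher dimension. The result needs no toric or genericity assumption, and no assumption on the singular locus.

\begin{introthm}\label{main}
Let $Y$ be a smooth complex projective variety and let $L_1,\dots,L_r$ be ample, globally generated line bundles such that $\omega_Y\otimes L_1\otimes\dots\otimes L_r$ is globally generated. Let $X,X'$ be complete intersections of divisors in $|L_1|,\dots,|L_r|$, of dimension $n\geq 3$, where $X'$ is smooth and $X$ has canonical singularities. Then
\[
E_{st}(X;u,v)=E(X';u,v)\quad\Longleftrightarrow\quad X\text{ is smooth}.
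\]
\end{introthm}

Theorem \ref{precise} exhibits a coefficient where the two functions differ. For good pairs we obtain a complete answer to the question of \cite{ACG} when one ambient variety is smooth. The faces $\Delta_I$ and $\Delta_{I,j}$ of $\Delta_1$ are defined in Section \ref{sec-pairs}.

\begin{introthm}\label{pairs}
Let $(\Delta_1,\Delta_2)$ be a good pair of dimension $d\geq4$ such that the toric variety $X_{\Delta_2}$ is smooth. The following are equivalent:
\begin{enumerate}[i)]
\item the pair satisfies the topological mirror test;
\item the general hypersurface of $X_{\Delta_2}$ with Newton polytope $\Delta_1$ is smooth;
\item for any cone $I$ of the fan of $X_{\Delta_2}$ with $\Delta_I=\emptyset$ there is a non-empty $J\subseteq I$ such that the faces $\Delta_{I,j}$, $j\in J$, are non-empty and their Minkowski sum has dimension less than $|J|$.
\end{enumerate}
\end{introthm}

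Passing to the polar pair, the same holds when $X_{\Delta_1^*}$ is smooth. Condition iii) involves all the cones of the fan, and the criterion for being Calabi-Yau in \cite{ACG} involves a search for lattice points. Our last result shows that, unless P $=$ NP, neither can be replaced by a criterion which can be checked in polynomial time. A polytope is given by a list of lattice points spanning it, and the dimension is part of the input.

\begin{introthm}\label{hard}
Deciding whether a good pair satisfies the topological mirror test is coNP-complete for pairs with $X_{\Delta_2}=\pp^d$. Deciding whether a lattice polytope with the origin in its interior is the first member of a good pair is NP-complete, and remains NP-hard for canonical polytopes.
\end{introthm}

We do not classify the pairs satisfying the test when both ambient varieties are singular. That case is not settled here.

The proof of Theorem \ref{main} compares two integers: the first $p$ such that $X$ is not $p$-rational, and the minimal log discrepancy $\mu$ along the singular locus. If $\mu>p$, a class of type $(n-p,p)$ is lost in the degeneration. If $\mu\leq p$, a class of type $(n-\mu,n-\mu)$ is gained. In both cases a purity property prevents any cancellation.

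The comparison of the Hodge and pole order filtrations that we use goes back to Griffiths, Deligne, Dimca and Saito, and was developed by Musta\c t\u a and Popa \cite{MP20,MP22}. The description of $k$-rational singularities is due to Olano \cite{Ol} and to Chen, Dirks and Musta\c t\u a \cite{CDM}. Friedman and Laza \cite{FL} proved that $k$-rational degenerations preserve Hodge numbers in a range depending on $k$, and Proposition \ref{loss} is a converse to this for ample complete intersections. Proposition \ref{pure} is a form of a result of Park and Popa \cite{PP}; we include a short proof.

The paper is organized as follows. Section \ref{background} collects the results we need on good pairs, stringy invariants and local cohomology. In Section \ref{sec-ci} we study singular complete intersections and prove Theorem \ref{main}. Section \ref{sec-pairs} contains the proof of Theorem \ref{pairs} and some examples. Finally, Section \ref{sec-hard} is devoted to Theorem \ref{hard}.

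\section{Background}\label{background}

\subsection{Good pairs}
Let $M,N$ be dual lattices of rank $d$. For a polytope $\Delta\subset M_\qq$ with the origin in its interior, $X_\Delta$ is the toric variety of its normal fan and
\[
\Delta^*=\{y\in N_\qq:\langle x,y\rangle\geq-1\ \text{ for all } x\in\Delta\}
\]
is its polar. A lattice polytope is \emph{canonical} if the origin is its only interior lattice point. A pair $\Delta_1\subseteq\Delta_2$ is \emph{good} if $\Delta_1$ and $\Delta_2^*$ are canonical. By \cite[\S1]{ACG} it is enough that they are lattice polytopes with the origin in their interior.

We denote by $\F_{\Delta_1,\Delta_2^*}$ the family of anticanonical hypersurfaces of $X_{\Delta_2}$ with Newton polytope $\Delta_1$. A \emph{general} element has general coefficients on a set of lattice points whose convex hull is $\Delta_1$. By \cite[Theorem 1]{ACG} it is a Calabi-Yau variety, in particular it has canonical singularities and trivial canonical class.

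\begin{definition}
A good pair \emph{satisfies the topological mirror test} if \eqref{test} holds, with $n=d-1$, for general $X\in\F_{\Delta_1,\Delta_2^*}$ and $X^*\in\F_{\Delta_2^*,\Delta_1}$.
\end{definition}

\subsection{Stringy $E$-functions}
The Hodge-Deligne polynomial of a variety $Z$ is
\[
E(Z)=\sum_{j,a,b}(-1)^jh^{a,b}(H_c^j(Z))\,u^av^b.
\]
Let $X$ be an $n$-dimensional variety with Gorenstein canonical singularities. Take a resolution $\pi:\tilde X\to X$ which is an isomorphism over the smooth locus and such that $\pi^{-1}(\Sing X)=\bigcup D_j$ is a simple normal crossing divisor. Write $K_{\tilde X}=\pi^*K_X+\sum(a_j-1)D_j$, with integers $a_j\geq1$. Then
\begin{equation}\label{est}
E_{st}(X)=\sum_JE(D_J^\circ)\prod_{j\in J}\frac{uv-1}{(uv)^{a_j}-1},
\end{equation}
where $D_J^\circ$ is the set of points lying on $D_j$ exactly for $j\in J$. This function does not depend on $\pi$ and is invariant under crepant birational maps \cite{Ba98}.

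We always expand \eqref{est} in descending powers of $uv$, and we denote by $e^{a,b}_{st}(X)$ the coefficient of $u^av^b$. When $E_{st}(X)$ is a polynomial, $e^{a,b}_{st}(X)=(-1)^{a+b}h^{a,b}_{st}(X)$. If $X$ is singular we put
\[
\mu=\min_ja_j=\mld(\Sing X;X).
\]

We need two facts from \cite{EMY,EM}, valid for a normal local complete intersection $X$ and a proper closed subset $W$. First, if $X_m(W)$ is the space of $m$-jets of $X$ based at $W$, then
\begin{equation}\label{jets}
\mld(W;X)\leq(m+1)n-\dim X_m(W)\qquad\text{for all }m\geq0.
\end{equation}
Secondly, if $H$ is a normal Cartier divisor through a point $x$, inversion of adjunction gives
\begin{equation}\label{inv}
\mld(x;X)\geq\mld(x;H)+1.
\end{equation}

\subsection{Local cohomology}
We use Saito's mixed Hodge modules \cite{Sa90}, written as left $\mathcal D$-modules. Let $Y$ be smooth and projective of dimension $d$. For a filtered $\mathcal D_Y$-module $(\mathcal M,F)$ with $F_{-1}\mathcal M=0$, consider the graded piece of the de Rham complex
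\[
G_k(\mathcal M,F)=\big[\,\Omega_Y^{d-k}\otimes\gr^F_0\mathcal M\to\Omega_Y^{d-k+1}\otimes\gr^F_1\mathcal M\to\dots\to\omega_Y\otimes\gr_k^F\mathcal M\,\big],
\]
placed in degrees $-k,\dots,0$. If $(\mathcal M,F)$ underlies a mixed Hodge module, then
\begin{equation}\label{dr}
\hh^j(Y,G_k(\mathcal M,F))\cong\gr_F^{d-k}H^j(Y,\mathcal M).
\end{equation}

Let $X\subset Y$ be a reduced local complete intersection of codimension $r$ and dimension $n$, with ideal $I_X$ and normal bundle $\mathcal N$. The local cohomology sheaf $\cH=\cH^r_X(\Osh_Y)$ underlies a mixed Hodge module of weights $\geq d+r$, and
\[
\dd(\cH)(-d)\cong\qq_X^H[n],\qquad \cI:=W_{d+r}\cH\cong\IC_X(-r).
\]
The inclusion $\cI\subseteq\cH$ is dual to the natural map $\qq^H_X[n]\to\IC_X$.

Besides the Hodge filtration $F$, the module $\cH$ has the order filtration $P$, where $P_k\cH$ consists of the sections killed by $I_X^{k+1}$. By \cite{MP22},
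\begin{equation}\label{FP}
F_k\cH\subseteq P_k\cH,\qquad \gr^P_k\cH\cong\Sym^k\mathcal N\otimes\det\mathcal N.
\end{equation}
If $X$ is smooth, then $\cI=\cH$ and $F=P$.

We denote by $\tilde\alpha_x(X)$ the minimal exponent of $X\subset Y$ at $x$, and by $\tilde\alpha(X)$ its minimum over $X$.

\begin{theorem}[\cite{CDM,CDMO}]\label{cdm}
For $k\geq0$ the following are equivalent: $F_k\cI=P_k\cH$; $\tilde\alpha(X)>k+r$; $X$ has $k$-rational singularities. Moreover, at any singular point $x$,
\[
\tilde\alpha_x(X)\leq d-\tfrac12\dim T_xX.
\]
\end{theorem}

Being $k$-rational is an intrinsic property of $X$, and $0$-rational means rational. For a singular hypersurface germ $f$ in $s$ variables one has $\tilde\alpha(f)\leq s/\mathrm{mult}(f)$ \cite{MP20}. The minimal exponent is additive for sums of germs in disjoint sets of variables \cite{Sa94}.

If $X$ is singular we denote by $p$ the least integer such that $X$ is not $p$-rational, that is
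\[
p=\lceil\tilde\alpha(X)\rceil-r.
\]

\section{Singular complete intersections}\label{sec-ci}

In this section $Y,X,X'$ are as in Theorem \ref{main} and $X$ is singular. We put $d=n+r$ and $V=L_1\oplus\dots\oplus L_r$, so that $\mathcal N=V|_X$. We write $ih^{a,b}(X)$ for the Hodge numbers of the intersection cohomology of $X$.

The complement $Y\setminus X$ is smooth and is covered by $r$ affine open sets. Thus $H^j_c(Y\setminus X)=0$ for $j\leq n$, and
\begin{equation}\label{lef}
H^j(Y)\cong H^j(X)\quad\text{for }j<n.
\end{equation}
The same holds for $X'$.

\subsection{The stringy correction}
We begin with the relations between $p$, $\mu$ and $n$.

\begin{lemma}\label{bounds}
We have $\dim\Sing X<n-\mu$ and $1\leq p\leq n/2$. If $p=n/2$, then $\mu>p$.
\end{lemma}

\begin{proof}
The tangent space at a singular point has dimension at least $n+1$. Thus \eqref{jets} with $m=1$ gives $\mu\leq 2n-(\dim\Sing X+n+1)$, which is the first statement.

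Canonical singularities are rational, so $p\geq1$. By Theorem \ref{cdm} we have $\tilde\alpha(X)-r\leq(n-1)/2$, hence $p\leq n/2$.

Assume that $p=n/2$ and let $x$ be a singular point. Then
\[
n/2-1<\tilde\alpha(X)-r\leq n-\tfrac12\dim T_xX,
\]
so that $\dim T_xX=n+1$. Therefore the germ $(X,x)$ is a hypersurface $f=0$ in $n+1$ variables. It is $(p-1)$-rational, so $\tilde\alpha(f)>n/2$.

By the splitting lemma $f=x_1^2+\dots+x_\rho^2+g$, where $g$ has order at least three in the remaining variables. Hence $n/2<\rho/2+(n+1-\rho)/3$, that is $\rho\geq n-1$. We can thus write
\[
f=x_1^2+\dots+x_{n-1}^2+h(y,z),\qquad\tilde\alpha(h)>1/2.
\]
The surface $x_1^2+h(y,z)=0$ has minimal exponent greater than one, so it is a rational double point and has minimal log discrepancy one. In particular the singularity of $X$ at $x$ is isolated. Applying \eqref{inv} to the $n-2$ successive sections $x_2=0,\dots,x_{n-1}=0$ gives $\mld(x;X)\geq n-1$. Since $n\geq3$, we obtain $\mu\geq n-1>n/2$.
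\end{proof}

\begin{proposition}\label{corr}
The series $E_{st}(X)-E(X)$ contains no monomial $u^av^b$ with $a>n-\mu$, and its coefficient of $(uv)^{n-\mu}$ is positive.
\end{proposition}

\begin{proof}
By \eqref{est} the difference equals
\[
\sum_{J\neq\emptyset}E(D_J^\circ)\prod_{j\in J}\frac{uv-1}{(uv)^{a_j}-1}\;-\;E(\Sing X).
\]
The last term has degree less than $n-\mu$ in $u$ by Lemma \ref{bounds}. Since $\dim D_J^\circ=n-|J|$, the term indexed by $J$ has degree at most $n-\sum_{j\in J}a_j$ in $u$. This is less than $n-\mu$ unless $J=\{j\}$ with $a_j=\mu$. Each such $j$ contributes $1$ to the coefficient of $(uv)^{n-\mu}$, and there is at least one.
\end{proof}

\subsection{Intersection cohomology}
The next result excludes cancellations in the part of $E(X)$ that we need.

\begin{proposition}\label{pure}
For $a\geq n-p$ and any $j$, the natural map $\gr_F^aH^j(X)\to\gr_F^aIH^j(X)$ is an isomorphism. In particular, for $a\geq n-p$ the coefficient of $u^av^b$ in $E(X)$ is
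\[
(-1)^{a+b}h^{a,b}(H^{a+b}(X))=(-1)^{a+b}\,ih^{a,b}(X).
\]
\end{proposition}

\begin{proof}
For $i\geq1$ let $\mathcal Q_i=\gr^W_{d+r+i}\cH$. If $k<p$, then $F_k\cH\subseteq P_k\cH=F_k\cI$ by \eqref{FP} and Theorem \ref{cdm}, hence $F_k\mathcal Q_i=0$. By \eqref{dr} this gives
\[
\gr_F^aH^*(Y,\mathcal Q_i)=0\quad\text{for }a>d-p.
\]

Now dualize the inclusion $\cI\subseteq\cH$ and twist by $-d$. We obtain an exact sequence
\[
0\to\mathcal K\to\qq_X^H[n]\to\IC_X\to0,
\]
where $\mathcal K$ is an iterated extension of the modules $\dd(\mathcal Q_i)(-d)$. Since $\mathcal Q_i$ is pure and polarizable of weight $d+r+i$, we have $\dd(\mathcal Q_i)(-d)\cong\mathcal Q_i(r+i)$. Therefore $\gr_F^aH^*(Y,\mathcal K)=0$ for $a>d-p-r-1=n-p-1$.

The first statement follows from the long exact sequence in cohomology, and the second one from the purity of $IH^j(X)$.
\end{proof}

\begin{proposition}\label{loss}
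We have $ih^{n-p,p}(X)<h^{n-p,p}(X')$.
\end{proposition}

\begin{proof}
Let $K_X=G_p(\cH,P)$, and define $K_{X'}$ in the same way, with the same integer $p$. By \eqref{FP} the term of $K_X$ in degree $k-p$ is
\[
\big(\Omega_Y^{d-p+k}\otimes\Sym^kV\otimes\det V\big)\big|_X,\qquad0\leq k\leq p.
\]
Since $\cI\cong\IC_X(-r)$, formula \eqref{dr} gives
\[
\hh^j(G_p(\cI,F))=\gr_F^{n-p}IH^{n+j}(X),\qquad
\hh^j(K_{X'})=\gr_F^{n-p}H^{n+j}(X').
\]

By the definition of $p$, we have $F_k\cI=P_k\cH$ for $k<p$, while $\cS=P_p\cH/F_p\cI$ is non-zero. Thus $\cS$ is a quotient of $\gr_p^P\cH$, and there is an exact sequence of complexes
\begin{equation}\label{tri}
0\to G_p(\cI,F)\to K_X\to\omega_Y\otimes\cS\to0,
\end{equation}
whose last term is a sheaf in degree zero.

The sheaf $\omega_Y\otimes\cS$ is a non-zero quotient of $\omega_Y\otimes\det V\otimes\Sym^pV$, which is globally generated. Hence the composition
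\[
H^0(Y,\omega_Y\otimes\det V\otimes\Sym^pV)\to\hh^0(K_X)\to H^0(\omega_Y\otimes\cS)
\]
is non-zero. The long exact sequence of \eqref{tri} then gives
\begin{equation}\label{strict}
ih^{n-p,p}(X)<\dim\hh^0(K_X).
\end{equation}

It remains to prove that $\dim\hh^0(K_X)=\dim\hh^0(K_{X'})$. The two complexes have the same Euler characteristic, since $\Osh_X$ and $\Osh_{X'}$ have Koszul resolutions with the same terms. So it is enough to compare $\hh^j$ for $j\neq0$.

Let $j<0$. By \eqref{tri}, Proposition \ref{pure} and \eqref{lef},
\[
\hh^j(K_X)\cong\gr_F^{n-p}IH^{n+j}(X)\cong\gr_F^{n-p}H^{n+j}(X)\cong\gr_F^{n-p}H^{n+j}(Y).
\]
By \eqref{lef} for $X'$, this is also $\hh^j(K_{X'})$.

Let $j>0$. Resolving each term by the Koszul complex, we see that $K_X$ is an iterated extension, in the derived category, of the bundles
\[
\Omega_Y^{d-p+k}\otimes\Sym^kV\otimes\textstyle\bigwedge^{r-l}V\quad\text{placed in degree }k-p-l,
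\]
for $0\leq k\leq p$ and $0\leq l\leq r$. The pair $(k,l)=(0,r)$ gives a morphism $K_X\to\Omega_Y^{d-p}[p+r]$, whose fibre is built from the remaining bundles.

Each remaining bundle is a direct sum of twists of $\Omega_Y^{d-p+k}$ by ample line bundles. By the Akizuki-Nakano vanishing theorem its cohomology vanishes in degrees greater than $p-k$, so it contributes only to total degrees $\leq-l\leq0$. Therefore
\[
\hh^j(K_X)\cong H^{p+r+j}(Y,\Omega_Y^{d-p})\quad\text{for }j>0,
\]
and the same argument applies to $X'$.

We conclude that $\dim\hh^0(K_X)=h^{n-p,p}(X')$, and the result follows from \eqref{strict}.
\end{proof}

\subsection{Comparison with the smoothing}
We can now locate a coefficient which detects the singularities.

\begin{theorem}\label{precise}
Let $X$ be singular.
\begin{enumerate}[i)]
\item If $\mu>p$, then $(-1)^ne_{st}^{n-p,p}(X)<h^{n-p,p}(X')$.
\item If $\mu\leq p$, then $e_{st}^{n-\mu,n-\mu}(X)>h^{n-\mu,n-\mu}(X')$.
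\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mu>p$. By Proposition \ref{corr} the monomial $u^{n-p}v^p$ has the same coefficient in $E_{st}(X)$ and in $E(X)$. This coefficient is $(-1)^nih^{n-p,p}(X)$ by Proposition \ref{pure}. Thus i) follows from Proposition \ref{loss}.

Let $\mu\leq p$. Lemma \ref{bounds} implies $p<n/2$, hence $2\mu<n$. By Propositions \ref{corr} and \ref{pure},
\[
e_{st}^{n-\mu,n-\mu}(X)>h^{n-\mu,n-\mu}(H^{2n-2\mu}(X)).
\]
Let $\eta$ be an ample class on $Y$ and consider the pairing
\[
(\beta,\gamma)\mapsto\int_X\beta\,\gamma\,\eta^{n-2\mu}
\]
on $H^{\mu,\mu}(Y)$. It does not change if $X$ is replaced by $X'$, so it is non-degenerate by \eqref{lef} and the hard Lefschetz theorem for $X'$. Consequently $\gamma\mapsto(\gamma\,\eta^{n-2\mu})|_X$ embeds $H^{\mu,\mu}(Y)$ in the part of type $(n-\mu,n-\mu)$ of $H^{2n-2\mu}(X)$. Since $h^{\mu,\mu}(Y)=h^{\mu,\mu}(X')=h^{n-\mu,n-\mu}(X')$, this proves ii).
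\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $X$ is smooth, it is a deformation of $X'$ and $E_{st}(X)=E(X)=E(X')$. If $X$ is singular, the two functions differ by Theorem \ref{precise}.
\end{proof}

\begin{remark}
The assumption $n\geq3$ is necessary, as a nodal quartic surface shows. There $p=\mu=n/2=1$, so that the lost class and the gained class have the same type. Lemma \ref{bounds} says that this coincidence occurs in no other dimension.
\end{remark}

\section{The mirror test for good pairs}\label{sec-pairs}

Let $(\Delta_1,\Delta_2)$ be a good pair such that $Y=X_{\Delta_2}$ is smooth. Then $Y$ is a Fano manifold, $\Delta_2$ is reflexive and $-K_Y$ is very ample.

Let $n_1,\dots,n_s$ be the primitive generators of the rays of the fan, and $x_1,\dots,x_s$ the Cox coordinates. We identify a cone with the set $I$ of its indices, and we denote by $O_I$ the corresponding torus orbit. For $j\in I$ we put
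\begin{align*}
\Delta_I&=\{m\in\Delta_1:\langle m,n_i\rangle=-1\text{ for }i\in I\},\\
\Delta_{I,j}&=\{m\in\Delta_1:\langle m,n_j\rangle=0,\ \langle m,n_i\rangle=-1\text{ for }i\in I\setminus\{j\}\}.
\end{align*}
If $\Delta_I$ is empty, then $\sum_{i\in I}(\langle m,n_i\rangle+1)\geq1$ on $\Delta_1$. In this case each $\Delta_{I,j}$ is a face of $\Delta_1$, possibly empty.

\begin{proof}[Proof of Theorem \ref{pairs}]
Let $X\in\F_{\Delta_1,\Delta_2^*}$ and $X^*\in\F_{\Delta_2^*,\Delta_1}$ be general, and let $X'$ be a general anticanonical divisor of $Y$.

The variety $X^*$ has Newton polytope $\Delta_2^*$ and general coefficients. It is thus birational to a regular anticanonical hypersurface of the toric Fano variety $X_{\Delta_2^*}$. Both have canonical singularities and trivial canonical class, so they have the same stringy $E$-function. By the theorem of Batyrev and Borisov \cite{BB},
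\[
(-u)^nE_{st}(X^*;u^{-1},v)=E(X';u,v).
\]
The test is therefore equivalent to $E_{st}(X)=E(X')$. Since $X$ has canonical singularities, Theorem \ref{main} with $r=1$ and $L_1=\omega_Y^{-1}$ gives the equivalence of i) and ii).

The equivalence of ii) and iii) is a case of the quasismoothness criterion in \cite{ACG2}; we recall the argument. Let $f$ be the equation of $X$. By Bertini's theorem $X$ is smooth outside the base locus, which is the union of the orbits $O_I$ with $\Delta_I=\emptyset$.

Along such an orbit the only partial derivatives of $f$ which do not vanish identically are the $\partial f/\partial x_j$ with $j\in I$ and $\Delta_{I,j}\neq\emptyset$. Their restrictions to $O_I$ have independent general coefficients and, up to translation, Newton polytopes $\Delta_{I,j}$. By the Bernstein-Khovanskii criterion \cite{Kh}, they have no common zero in $O_I$ if and only if there is a subset $J$ as in iii).
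\end{proof}

\begin{example}
Let $Y=\pp^4$ and let $\Delta_1$ be spanned by the quintic monomials divisible by $x_0$ or $x_1$. The general element contains a plane and has $16$ nodes, so that $p=1$ and $\mu=2$. As predicted by Theorem \ref{precise} i), $h^{2,1}_{st}(X)=86<101$.

If instead $\Delta_1$ is spanned by the monomials of degree at most two in $x_0$, the general element has a triple point and $p=\mu=1$. This is case ii), with $h^{2,2}_{st}(X)=2>1$.
\end{example}

\begin{example}
Let $Y=\pp^5$ and let $\Delta_1$ be spanned by the sextic monomials of degree at most four in $x_0$. The general element has one node, with $p=2=n/2$ and $\mu=3$. This is the boundary case of Lemma \ref{bounds}. Here $e^{2,2}_{st}(X)=1751$, while $h^{2,2}(X')=1752$.
\end{example}

\section{About the complexity of good pairs}\label{sec-hard}

\subsection{The mirror test}
We encode the solutions of a Boolean formula in the nodes of a general hypersurface.

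\begin{construction}\label{sat}
Let $\varphi$ be a conjunction of clauses, each with at most three literals, in variables $\xi_1,\dots,\xi_k$ with $k\geq3$. Put $D=4k+1$ and consider $\pp^{4k}$ with coordinates $x_0$ and $x_i,y_i,z_i,w_i$ for $1\leq i\leq k$. To the literal $\xi_i$ we associate the coordinate $y_i$, and to its negation the coordinate $x_i$.

Let $S_\varphi$ consist of the monomials
\[
z_i^D,\quad w_i^D,\quad z_ix_iy_ix_0^{D-3},\quad w_ix_0^{D-1},\quad w_ix_i^{D-1},\quad w_iy_i^{D-1},\quad x_i^3y_i^{D-3},
\]
together with one monomial for each clause. The latter has degree $D$ and is a product of the coordinates associated to the literals of the clause, each with exponent at least three. Let $X_\varphi$ be a general hypersurface with support $S_\varphi$, and let $\Delta_\varphi$ be its Newton polytope.
\end{construction}

\begin{lemma}\label{nodes}
The polytope $\Delta_\varphi$ and the anticanonical simplex of $\pp^{4k}$ form a good pair. The singular locus of $X_\varphi$ consists of $(D-1)^k\,\#\varphi$ nodes, where $\#\varphi$ is the number of assignments satisfying $\varphi$.
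\end{lemma}

\begin{proof}
The $D$ monomials $z_i^D$, $w_i^D$, $w_ix_i^{D-1}$, $w_iy_i^{D-1}$, $w_1x_0^{D-1}$ have linearly independent exponent vectors. The vector $(1,\dots,1)$ is a combination of them with positive coefficients, since $3/(D-1)<1$. Thus the origin is interior to $\Delta_\varphi$ and the pair is good.

The equation of $X_\varphi$ has the form
\[
\sum_i(a_iz_i^D+b_iw_i^D+z_ig_i+w_ih_i)+R(x,y).
\]
Here $g_i$ is a non-zero multiple of $x_iy_ix_0^{D-3}$, and $h_i$ is a general combination of $x_0^{D-1},x_i^{D-1},y_i^{D-1}$.

By Bertini's theorem the singular points lie in the base locus, where $z=w=0$, $x_iy_i=0$ and all the clause monomials vanish. Along this locus $R$ vanishes to order at least three. Hence a base point is singular if and only if $h_1=\dots=h_k=0$.

If $x_0=0$, these equations force $x_i=y_i=0$ for all $i$, which is impossible. If $x_0=1$, exactly one of $x_i,y_i$ is non-zero, and it can take $D-1$ values. Declare $\xi_i$ true when $x_i\neq0$. Then a clause monomial vanishes if and only if the clause is satisfied. This gives the number of singular points.

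At each of them the functions $g_i,h_i,z_i,w_i$ are local coordinates and the quadratic part of the equation is $\sum(z_ig_i+w_ih_i)$, so the point is a node.
\end{proof}

\begin{remark}
Write $n=4k-1=2m+1$. A node contributes $((uv)^{m+1}-1)/((uv)^m-1)$ to \eqref{est}. If $X'$ is a smooth hypersurface of degree $D$, it follows that the stringy Euler number is
\[
e_{st}(X_\varphi)=e(X')+\frac{m+1}{m}\,(D-1)^k\,\#\varphi.
\]
Computing it is therefore \#P-hard by \cite{Va}.

Moreover, if $\varphi$ is satisfiable, $E_{st}(X_\varphi)$ has a pole along a curve $uv=\zeta$, with $\zeta$ a root of unity. The right hand side of \eqref{test} can only have poles along $uv=0$ and along curves $v=\zeta u$. So in this case $X_\varphi$ has no topological mirror among all varieties with Gorenstein canonical singularities.
\end{remark}

\subsection{The Calabi-Yau condition}
The following criterion is due to Batyrev \cite{Ba17}, in a different language.

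\begin{lemma}\label{fine}
Let $\Delta$ be a lattice polytope of dimension $d\geq2$ with the origin in its interior. The following are equivalent:
\begin{enumerate}[i)]
\item $\Delta$ is the first member of a good pair;
\item the origin is interior to $\Conv(\Delta^*\cap N)$;
\item the general hypersurface with Newton polytope $\Delta$ is birational to a Calabi-Yau variety.
\end{enumerate}
\end{lemma}

\begin{proof}
Conditions i) and ii) are equivalent, taking $\Delta_2=\Conv(\Delta^*\cap N)^*$. They imply iii) by \cite[Theorem 1]{ACG}.

If ii) fails, there is a non-zero $m\in M_\qq$ which is non-negative on $\Delta^*\cap N$, and we can assume that $2m\in\Delta$. For a non-zero $y\in N$ let $o(y)=\min_{x\in\Delta}\langle x,y\rangle\leq-1$. If $o(y)=-1$, then $\langle m,y\rangle\geq0$. Otherwise $\langle m,y\rangle\geq o(y)/2\geq o(y)+1$.

Hence both $0$ and $m$ lie in the Fine interior
\[
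\{x:\langle x,y\rangle\geq o(y)+1\text{ for all }y\in N\setminus\{0\}\}.
\]
By \cite{Ba23}, when the Fine interior is non-empty the Kodaira dimension of the hypersurface is the minimum of its dimension and $d-1$. It is thus positive, and iii) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hard}]
By Theorem \ref{pairs} and Lemma \ref{nodes}, the pair of Construction \ref{sat} satisfies the test if and only if $\varphi$ is not satisfiable. The construction takes polynomial time, so the problem is coNP-hard.

Conversely, by Theorem \ref{pairs} and Rado's theorem on independent transversals \cite{Ra}, the test fails if and only if there is a cone $I$ with $\Delta_I=\emptyset$ and the following property. For each non-empty face $\Delta_{I,j}$ one can choose a difference of two of its points from the given list, so that the chosen vectors are linearly independent. These data can be checked in polynomial time. Hence the problem is in coNP.

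We now consider the second problem, in the form of Lemma \ref{fine} ii). By Steinitz's theorem, a positive answer is certified by at most $2d$ lattice points of $\Delta^*$. Their coordinates have polynomial size by Cramer's rule, so the problem is in NP.

For hardness we use the following problem, which is NP-complete \cite{Sch}. Given a family of three-element subsets $C\subseteq\{1,\dots,k\}$, decide whether some $y\in\{0,1\}^k$ satisfies $\sum_{i\in C}y_i=1$ for all $C$. Let $e_0,\dots,e_k$ be a basis of $M$, put $e_C=\sum_{i\in C}e_i$, and let $\Delta$ be the convex hull of the points
\[
\pm e_0,\quad\pm e_i,\quad e_i-e_0,\quad e_C-2e_0,\quad-e_C\qquad(1\leq i\leq k).
\]
In the dual coordinates $(t,y)$, the polar $\Delta^*$ is defined by
\[
|t|\leq1,\qquad|y_i|\leq1,\qquad y_i\geq t-1,\qquad2t-1\leq\sum_{i\in C}y_i\leq1.
\]
It contains the point $(-1,0)$ and the points $(0,\pm\epsilon_i)$, where the $\epsilon_i$ are the unit vectors. Thus Lemma \ref{fine} ii) holds if and only if $\Delta^*$ has a lattice point with $t=1$. Such points are exactly the solutions of the given instance.

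Finally, $\Delta^*$ also contains $(1,\frac13,\dots,\frac13)$. An interior lattice point of $\Delta$ has pairing greater than $-1$ with this point and with the previous ones, which forces it to be the origin. Hence $\Delta$ is canonical.
\end{proof}

Our argument uses the smoothness of the ambient variety in an essential way. For a singular ambient the stringy $E$-function also has contributions from the twisted sectors, and a class lost in one sector may have the same type as a class gained in another one. This leaves the following problem.

\medskip
\noindent\emph{Question.} If both $X_{\Delta_2}$ and $X_{\Delta_1^*}$ are singular, which non-quasismooth families $\F_{\Delta_1,\Delta_2^*}$ satisfy the topological mirror test?

\end{document}
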